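\documentclass[a4paper]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\up}[1]{\lceil #1\rceil}
\newcommand{\down}[1]{\lfloor #1\rfloor}

\begin{document}

\title{The Lattice of Bichromatic Non-crossing Matchings\\ and the Complexity of Feasible Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $n$ red and $n$ blue points in general position in the plane, and all ways of matching red to blue by disjoint segments. We prove that these matchings, ordered by winding numbers, always form a lattice. In particular, one matching is extreme around all points of the plane at once. The top and the bottom of the lattice can be computed in $O(n^3\log n)$ time. For points in convex position their union consists of the orbits of Savi\'c and Stojakovi\'c.

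A red-blue pair is feasible if some non-crossing perfect matching contains it. Mantas, Savi\'c and Schrezenmaier asked whether feasibility can be tested in polynomial time. We use the lattice to settle this question. If one of the two points is a vertex of the convex hull, the test takes $O(n^3\log n)$ time. In general it is NP-complete, even when a line separates the two colors.
\end{abstract}

\section{Introduction}

\subsection{Bichromatic non-crossing matchings}

Let $P$ consist of $n$ red and $n$ blue points in the plane, no three of them collinear. By a \emph{matching} of $P$ we mean $n$ pairwise disjoint segments, each joining a red point to a blue point. One always exists, because a red-blue pairing of minimum total length has no crossings. Our subject is the structure of the set of all matchings of $P$.

\subparagraph{Related work}

For points in convex position this structure was described by Savi\'c and Stojakovi\'c~\cite{SS}. They send each point to the first point in counterclockwise order with which it can be matched, and they call the cycles of this map \emph{orbits}. The orbits determine which pairs can be matched, and they lead to fast algorithms for bottleneck matchings.

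Less is known in general position. Sharir and Welzl~\cite{SW} bounded the number of matchings by $O(7.61^n)$. Asinowski, Miltzow and Rote~\cite{AMR} characterized the sets that have only one. Aloupis, Barba, Langerman and Souvaine~\cite{ABLS} proved that any two matchings are linked by a sequence in which consecutive matchings do not cross each other, and Aichholzer et al.~\cite{ABHPV} showed that a sequence of linear length suffices.

Height functions are a classical tool for perfect matchings of a fixed \emph{plane} bipartite graph, where they yield distributive lattices. See Thurston~\cite{Thurston}, Propp~\cite{Propp}, and Khuller, Naor and Klein~\cite{KNK}, and see Kakimizu~\cite{Kakimizu} for a related construction in topology. For a plane graph, the join of two matchings is given by the pointwise maximum of their heights. The red-blue segments of $P$ cross each other, however, and the pointwise maximum generally describes a system of bent paths.

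\subparagraph{Our results}

Direct every edge from red to blue. For a point $q$ of the plane, add up the signed angles under which $q$ sees the edges of a matching. Write $M\le N$ if, at every $q$ lying on no edge, the sum for $M$ is at most the sum for $N$.

We prove that this order is a lattice for every $P$ (Theorem~\ref{thm:lattice}). Thus there is a single matching $M^+$ that maximizes the sum for all $q$ simultaneously, and a single matching $M^-$ that minimizes it. Both can be found in $O(n^3\log n)$ time (Theorem~\ref{thm:top}). In convex position, the cycles of $M^+\cup M^-$ are exactly the orbits. The connectivity theorem of~\cite{ABLS} follows in a few lines.

The proof rests on the fact that the bent paths mentioned above all turn the same way. We pull them tight, reconnecting them when they run into a point, and show that they never move past a common upper bound of the two matchings. The scheme is modeled on Perron's method of subsolutions. The elementary pulling step is a version, for flows, of the \emph{twang} of Damian et al.~\cite{DFOR}.

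\subsection{Feasible pairs}

A red-blue pair is \emph{feasible} if it is an edge of some matching of $P$.

\subparagraph{Related work}

In convex position, a red-blue pair is feasible precisely when it lies within one orbit~\cite{SS}. For uncolored points in general position, Mantas, Savi\'c and Schrezenmaier~\cite{MSS} showed that a pair can be extended to a non-crossing perfect matching unless it joins two hull vertices and has an odd number of points on each side. They left open whether feasibility of a red-blue pair in general position can be decided in polynomial time. They also left open the complexity of the problem \textsc{MinMin2}, which asks for a matching whose shortest edge is as short as possible. The bottleneck problem is known to be NP-hard~\cite{CARB}, but it restricts all edges of the matching, whereas here only one edge is prescribed.

\subparagraph{Our results}

If one point of the pair is a vertex of the convex hull, we decide feasibility in $O(n^3\log n)$ time by inspecting a single element of the lattice (Theorem~\ref{thm:hull}). Without this assumption the problem is NP-complete, even for linearly separated colors (Theorem~\ref{thm:hard}). So, unless $\mathrm P=\mathrm{NP}$, the orbit criterion has no efficiently testable analogue in general position. It also follows that \textsc{MinMin2} is NP-hard to approximate, even within an exponential factor.

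The lattice enters the hardness proof as well. It shows that a greedy rule is optimal on each side of the prescribed segment, and we make two runs of this rule evaluate a formula.

\subsection{Preliminaries and organization}

A \emph{chain} is a finite integer combination of directed segments. Reversing a segment changes its sign, and subdividing a segment does not change the chain. Every chain can be drawn on a finite vertex set $V\supseteq P$ as a plane straight-line digraph whose \emph{arcs} have positive multiplicities and contain no vertices in their interiors. Points of $V$ may be collinear.

\begin{definition}[Flow]
A \emph{flow} on $P$ is a chain whose outflow minus inflow is $1$ at each red point, $-1$ at each blue point, and $0$ everywhere else.
\end{definition}

Every matching is a flow. The difference $d-c$ of two flows is a cycle, so it has a winding number $w(d-c)$ at each point off its arcs. This function vanishes far from $P$, and it grows by $\mu$ when we cross an arc of multiplicity $\mu$ from right to left. Conversely, an integer function $f$ with bounded support and finitely many polygonal pieces is the winding number of exactly one cycle, which we denote by $\partial f$. For a polygonal region $\Omega$, we write $\partial\Omega$ for its counterclockwise boundary.

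\begin{definition}[Relation $\le$]
For flows $c$ and $d$, we write $c\le d$ if $w(d-c)\ge0$ wherever it is defined.
\end{definition}

This is a partial order. On matchings it agrees with the order described above, since the difference of the two angle sums is $2\pi$ times the winding number. Informally, a flow increases when its arcs move to their right. Running times refer to the real RAM.

Section~\ref{sec:flows} develops the properties of flows and derives the lattice. Section~\ref{sec:hull} treats pairs with a point on the convex hull, and Section~\ref{sec:hard} treats arbitrary pairs. One routine transformation of formulas is left to the Appendix.

\section{Flows and their properties}
\label{sec:flows}

\begin{definition}[Local height, Peak, Pit]
Let $c$ be a flow and $v$ a point. Walk counterclockwise along a very small circle around $v$, adding the multiplicity of each outgoing arc that is passed and subtracting that of each incoming arc. The resulting step function of the angle $\varphi\in\mathbb R$ is the \emph{local height} of $c$ at $v$.

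A maximal interval of constancy of a step function is a \emph{peak} if it is shorter than $\pi$ and both neighboring values are smaller. It is a \emph{pit} if it is shorter than $\pi$ and both neighboring values are larger.
\end{definition}

The local height is defined up to an additive integer, and its values at the jumps play no role. When we compare flows $c$ and $d$, we choose the constants so that the local height of $d$ minus that of $c$ equals $w(d-c)$ near $v$.

Geometrically, a pit at $v$ is a sector between two consecutive arcs $uv$ and $vu'$ that make a right turn. The sector lies to the right of both arcs. A peak corresponds to a left turn in the same way. Reflecting the plane exchanges peaks with pits and reverses $\le$, so each statement below has a mirror image.

\begin{proposition}
\label{prp:wide}
A step function has no peak if and only if, for every $k$, all maximal intervals on which it is at least $k$ have length at least $\pi$. Consequently, the maximum of two step functions without peaks has no peak.
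\end{proposition}
\begin{proof}
A peak of value $k$ is such an interval of length less than $\pi$. Conversely, on such a short interval the largest value is attained on a peak. Finally, each of these intervals for the maximum of two functions contains one for one of the two functions.
\end{proof}

Matchings can be recognized among flows by these local features alone.

\begin{proposition}
\label{prp:straight}
A flow is a matching if and only if it has neither peaks nor pits.
\end{proposition}
\begin{proof}
A matching clearly has neither. Take a flow with neither, and a vertex with both incoming and outgoing arcs. At least two sectors around this vertex lie between an incoming and an outgoing arc, and each of them has angle at least $\pi$. Hence the vertex has exactly two arcs, and they are collinear.

This applies to every non-isolated vertex outside $P$. So every arc continues straight in both directions until it reaches points of $P$. If a point of $P$ had arcs of both kinds, it would lie between two other points of $P$, contrary to general position. Thus each red point has one outgoing arc of multiplicity one, each blue point has one incoming arc of multiplicity one, and these points have no other arcs. The flow consists of $n$ red-blue segments. They are disjoint because no vertex has more than two arcs.
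\end{proof}

Next we describe how a pit is removed. Let $c$ be drawn on $V$, with a pit between the arcs $uv$ and $vu'$. Let $T$ be the closed triangle $uvu'$, and put
\[
Q=\conv\bigl((V\cap T)\setminus\{v\}\bigr),\qquad \Omega=T\setminus Q .
\]
The region $\Omega$ is bounded by $uv$, $vu'$ and a convex path from $u$ to $u'$ on the boundary of $Q$.

\begin{definition}[Filling]
\emph{Filling} the pit replaces $c$ by $c+\partial\Omega$. That is, one unit of flow is moved from $uv$ and $vu'$ to the convex path.
\end{definition}

\begin{proposition}
\label{prp:fill}
Filling a pit of $c$ gives a flow $c'\ge c$ that is again drawn on $V$ and has smaller total length, counted with multiplicities. If $c$ has no peaks, then neither does $c'$.
\end{proposition}
\begin{proof}
No arc of $c$ meets the interior of $\Omega$. Indeed, such an arc cannot end at $v$, since $uv$ and $vu'$ are consecutive, and it cannot meet the interior of either of them. Both ends of its intersection with $T$ therefore lie in $Q$, and then so does the whole intersection. It follows that the convex path crosses no arc, so $c'$ is drawn on $V$. The path is shorter than $|uv|+|vu'|$, and cancellation with existing arcs only decreases the length further.

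A new peak could appear only at a vertex $q$ on the boundary of $\Omega$. Let $J$ be an interval of angles that corresponds to the sector of $\Omega$ at $q$. The local height has a constant value $k$ on $J$, and filling changes this value to $k+1$. If $q$ is $u$, $v$ or $u'$, then $J$ is adjacent, across $uv$ or $vu'$, to an interval on which the height was already at least $k+1$. Otherwise $q$ is an inner vertex of the convex path, and $J$ has length at least $\pi$. In both cases the condition of Proposition~\ref{prp:wide} is preserved.
\end{proof}

The following comparison principle is the central step.

\begin{proposition}
\label{prp:compare}
Let $c'$ arise from $c$ by filling a pit, and let $d$ be a flow without pits. If $c\le d$, then $c'\le d$.
\end{proposition}
\begin{proof}
We must show that $w(d-c)\ge1$ on $\Omega$. Suppose not. Since no arc of $c$ enters the interior of $\Omega$, the arcs of $d$ cut this interior into regions on which $w(d-c)$ is constant. Let $W$ be one on which it is $0$. As $W$ is not contained in the convex set $Q$, the convex hull of its closure has a vertex $q\notin Q$. Consider a sector of $W$ at $q$. Its angle is less than $\pi$, and on it the local heights of $c$ and $d$ have a common constant value $k$.

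Each side of the sector runs either along one of $uv$ and $vu'$, or along an arc of $d$ in the interior of $\Omega$. Just beyond a side of the first kind, the height of $c$ exceeds $k$, and hence so does the height of $d$. Just beyond a side of the second kind, the height of $c$ is still $k$, while the height of $d$ differs from $k$. It cannot be smaller, as $c\le d$. So the sector is a pit of $d$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:round}
For every flow $c$ without peaks there is a matching $\up c\ge c$ such that $\up c\le d$ for every flow $d\ge c$ without pits.

For every flow $d$ without pits there is a matching $\down d\le d$ such that $c\le\down d$ for every flow $c\le d$ without peaks.
\end{lemma}
\begin{proof}
Fill pits of $c$ for as long as there are any. Only finitely many flows drawn on $V$ are shorter than $c$, so by Proposition~\ref{prp:fill} the process ends, with a flow that has neither peaks nor pits. This flow is a matching by Proposition~\ref{prp:straight}, and it is at most $d$ by Proposition~\ref{prp:compare}. The second statement is the mirror image of the first.
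\end{proof}

The stated properties determine $\up c$ and $\down d$, so the order in which pits or peaks are treated does not matter. The process is also efficient.

\begin{lemma}
\label{lem:time}
Let $d$ be a flow without pits that is drawn on $O(n)$ vertices and satisfies $w(d-\down d)=O(n)$. Then $\down d$ can be computed in $O(n^3\log n)$ time.
\end{lemma}
\begin{proof}
Sort the vertices around each vertex $v$. The rays from $v$ through the other vertices divide a neighborhood of $v$ into \emph{elementary sectors}, $O(n^2)$ in total. If $d'$ is the current flow, then $w(d'-\down d)$ has a constant non-negative value near the apex of each elementary sector. These values initially sum to $O(n^3)$, and none of them ever increases.

Removing a peak that spans $k$ elementary sectors decreases the sum by at least $k$. Its convex path is found by a Graham scan of the nearest vertices on the $k+1$ rays, omitting those outside the triangle. We keep the arcs around each vertex in a balanced search tree, together with a list of all peaks. Updating them takes $O(k\log n)$ time.
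\end{proof}

\subsection{The lattice}

\begin{theorem}
\label{thm:lattice}
For every set of $n$ red and $n$ blue points in general position, the matchings form a lattice under $\le$.
\end{theorem}
\begin{proof}
For matchings $M$ and $N$, let
\[
c=M+\partial\max\{w(N-M),0\}.
\]
A flow is at least $c$ if and only if it is at least both $M$ and $N$. At every point, the local height of $c$ is the maximum of the local heights of $M$ and $N$. By Proposition~\ref{prp:wide}, $c$ has no peaks, and by Lemma~\ref{lem:round}, $\up c$ is the least matching above $M$ and $N$. Meets exist by reflection.
\end{proof}

\begin{definition}[Top, Bottom]
The greatest element of the lattice is the \emph{top} matching $M^+(P)$, and the least element is the \emph{bottom} matching $M^-(P)$.
\end{definition}

To find the top, we wrap $n$ rubber bands around an arbitrary matching and let everything contract.

\begin{theorem}
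\label{thm:top}
The matchings $M^+(P)$ and $M^-(P)$ can be computed in $O(n^3\log n)$ time.
\end{theorem}
\begin{proof}
Let $n\ge2$, and compute any matching $M$, for example by recursive ham-sandwich cuts. Put $d=M+n\,\partial\conv(P)$. Going counterclockwise through the interior angle at a hull vertex, we meet all outgoing arcs of $d$ before all incoming ones. The exterior angle exceeds $\pi$, so $d$ has no pits.

For any matching $N$, each of the $2n$ segments of $N-M$ is seen under an angle smaller than $\pi$. Hence $|w(N-M)|<n$, and $w(N-M)=0$ outside the hull. Thus $N\le d$ for all $N$, and $\down d=M^+(P)$. Since $w(d-\down d)<2n$, Lemma~\ref{lem:time} applies. The bottom is obtained by reflection.
\end{proof}

As long as both colors appear on the hull, there is a simpler rule.

\begin{proposition}
\label{prp:peel}
Let a red vertex $r$ of the convex hull be followed counterclockwise by a blue vertex $b$. Then $M^+(P)$ consists of $rb$ and $M^+(P\setminus\{r,b\})$.
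\end{proposition}
\begin{proof}
Suppose that $M^+(P)$ has two distinct edges $rb'$ and $r'b$. Let $T$ be a trapezoid bounded by these edges, by $rb$, and by a parallel to $rb$, so thin that it meets no other edge. In $M^+(P)+\partial T$, the two edges are replaced by $rb$ and a path from $r'$ to $b'$ with two right turns. This flow has no peaks, so Lemma~\ref{lem:round} gives a matching strictly above $M^+(P)$, which is impossible.

Hence $rb\in M^+(P)$. Every matching of $P\setminus\{r,b\}$ can be extended by $rb$, and this preserves the order, so the remaining edges form $M^+(P\setminus\{r,b\})$.
\end{proof}

In convex position, repeating this rule matches each red point $r$ to the first point $b$ for which the counterclockwise interval from $r$ to $b$ has equally many points of both colors. These are the red-blue edges of the orbits in~\cite{SS}. Likewise, $M^-(P)$ consists of their blue-red edges.

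As a first illustration, we recover the connectivity theorem of~\cite{ABLS}. Any two elements of a finite lattice are linked by cover relations, so the following statement suffices.

\begin{proposition}
If $N$ covers $M$ in the lattice, then no edge of $N$ crosses an edge of $M$.
\end{proposition}
\begin{proof}
Let $m\ge1$ be the maximum of $w(N-M)$, and put $c=M+\partial\max\{w(N-M)-m+1,0\}$. This flow has no peaks by Proposition~\ref{prp:wide}, and $M<c\le N$, so $\up c=N$. For a large rectangle $K$, the flow $M+\partial K$ has no pits and is at least $c$. Therefore $0\le w(N-M)\le1$. Around a crossing, $w(N-M)$ would take three different values.
\end{proof}

\section{Pairs with a point on the convex hull}
\label{sec:hull}

Let $x,y\in P$ have different colors, and let $y$ be a vertex of the convex hull. Choose coordinates in which the line $\ell$ through $x$ and $y$ is horizontal, with $y$ to the right of $x$. In this section all flows and matchings are on $P'=P\setminus\{x,y\}$, and $M^+=M^+(P')$.

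Let $\rho$ be the ray from $x$ through $y$. No segment spanned by $P'$ meets $\rho$ beyond $y$, since $y$ is a hull vertex. So the pair $xy$ is feasible if and only if some matching of $P'$ avoids $\rho$.

Let $k$ be the number of red points minus the number of blue points above $\ell$. After a reflection in $\ell$, we may assume that $k\ge0$. Fix a closed horizontal strip $\Sigma$ that has $\ell$ in its interior and contains no point of $P'$.

\begin{definition}[Level, Truncation]
The \emph{level} $H_c(q)$ of a flow $c$ at a generic point $q\in\Sigma$ is the net downward flow across the horizontal ray going left from $q$. For a matching $M$ and an integer $m\ge k$, the \emph{truncation} of $M$ is the flow $M[m]=M-\partial f$, where $f=\max\{H_M-m,0\}$ on $\Sigma$ and $f=0$ elsewhere.
\end{definition}

The level is $0$ far to the left and $k$ far to the right, so $f$ has bounded support. We have $H_d-H_c=w(d-c)$ on $\Sigma$. The edges of a matching cut $\Sigma$ into two unbounded pieces and a row of trapezoids, unless they miss it altogether. The level is constant on each piece, and the levels of adjacent pieces differ by one.

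\begin{proposition}
\label{prp:trunc}
The flow $M[m]$ has no pits. A flow $c$ satisfies $c\le M[m]$ if and only if $c\le M$ and $H_c\le m$.
\end{proposition}
\begin{proof}
At a point of $\Sigma$, the local height of $M[m]$ is the minimum of two functions. One is the local height of $M$, normalized to agree with $H_M$. The other equals $m$ in the directions pointing into $\Sigma$ and is very large in the remaining directions. Neither has a pit, so the mirror image of Proposition~\ref{prp:wide} applies. The second claim is immediate from the definition.
\end{proof}

\begin{lemma}
\label{lem:level}
If some matching avoids $\rho$, then some matching $M$ avoids $\rho$ and has $H_M\le k$.
\end{lemma}
\begin{proof}
Among the matchings avoiding $\rho$, consider those whose largest level $m$ is as small as possible. Let $M$ be one of them that is maximal with respect to $\le$, and suppose that $m>k$. Let $e$ be the edge of $M$ that crosses $\ell$ farthest to the right, and let $\Delta$ be the part of $\Sigma$ to the right of $e$. Then $\rho\subset\Delta$, and $H_M=k$ on $\Delta$. Any matching whose level is constant on $\Delta$ avoids $\rho$. Let $K$ be a large axis-parallel rectangle that contains $P$ and all the trapezoids in its interior.

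\paragraph{Case 1} The level immediately to the left of $e$ is $k+1$.

Put $g=M-\partial(K\setminus\Delta)$. At each of the two points where $e$ meets the boundary of $\Sigma$, three of the four sectors have equal height in $g$ and the fourth is lower. The other corners of $K\setminus\Delta$ are convex right angles, and they are pits too. So $g$ has no peaks.

The truncation $M[m-1]$ lowers $M$ by one on some trapezoids in $K\setminus\Delta$, so $g\le M[m-1]$. By Lemma~\ref{lem:round}, the matching $M'=\down{M[m-1]}$ satisfies $g\le M'\le M$. Its level is therefore $k$ on $\Delta$, so it avoids $\rho$. But $H_{M'}\le m-1$, contrary to the choice of $m$.

\paragraph{Case 2} The level immediately to the left of $e$ is $k-1$.

Farther to the left the level reaches $m$. Hence some trapezoid $T$ has level at most $k-1$ and is lower than both of its neighbors. Put $c=M+\partial T$. At each corner of $T$, three sectors now have equal height and the fourth is lower, so $c$ has no peaks. Let $M'=\up c>M$.

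The flow $d=M+\partial(K\setminus\Delta)$ has no pits, by the same inspection as in Case~1 with the heights reversed. Since $c\le d$, we get $M\le M'\le d$, so $M'$ avoids $\rho$. Moreover, $c\le M'\le M^+$ and $H_c\le m$, so $c\le M^+[m]$ by Proposition~\ref{prp:trunc}. Lemma~\ref{lem:round} now gives $M'\le M^+[m]$, and hence $H_{M'}\le m$. This contradicts the maximality of $M$.
\end{proof}

\begin{theorem}
\label{thm:hull}
A red-blue pair $xy$, where $y$ is a vertex of the convex hull, is feasible if and only if the matching $\down{M^+[k]}$ does not cross $xy$. This can be decided in $O(n^3\log n)$ time.
\end{theorem}
\begin{proof}
Write $M^*=\down{M^+[k]}$. If $M^*$ does not cross $xy$, then adding $xy$ to it gives a matching of $P$. Conversely, let $xy$ be feasible, and take $M$ from Lemma~\ref{lem:level}. Then $M\le M^+[k]$, and so $M\le M^*$. Near $\rho$ we obtain $k=H_M\le H_{M^*}\le k$, which shows that $M^*$ avoids $\rho$.

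The flow $M^+[k]$ is drawn on $O(n)$ vertices, and $w(M^+[k]-M^*)\le w(M^+-M^*)<n$. The running time follows from Theorem~\ref{thm:top} and Lemma~\ref{lem:time}.
\end{proof}

\section{Arbitrary pairs}
\label{sec:hard}

When neither $x$ nor $y$ is on the hull, edges can pass the segment $xy$ at both of its ends, and the two ends compete for points. We first show that a one-dimensional form of this competition is NP-hard, and then we realize it in the plane.

\subsection{Order books}

The following rule is the familiar one by which an exchange matches buying and selling orders.

\begin{definition}[Book, Clearing]
An \emph{item} has a color and a numerical \emph{key}, and items of different colors have different keys. A \emph{book} processes a sequence of items while maintaining a set of \emph{open} items. An arriving red item is matched with an open blue item of smallest key, provided that this key is smaller than its own. An arriving blue item is matched with an open red item of largest key, provided that this key is larger than its own. Matched items leave, and an arriving item that is not matched becomes open. The sequence \emph{clears} if no item is open at its end.
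\end{definition}

We refer to items by their keys. At all times, every open red item is below every open blue item.

\begin{proposition}
\label{prp:monotone}
If a sequence clears, it still clears after some of its red keys are increased.
\end{proposition}
\begin{proof}
List the red items seen so far in decreasing order, counting matched ones as $+\infty$. List the blue items in increasing order, counting matched ones as $-\infty$. An arrival first inserts a key into one list. Then, if $m$ pairs have been matched and red entry $m+1$ exceeds blue entry $m+1$, these two entries become infinite.

We claim that in the modified run each red entry is at least, and each blue entry is at most, the corresponding entry of the original run. Insertion preserves this. If the original run then matches position $m+1$, the modified run either has matched that position already or matches it now. So the claim holds throughout, and it implies the proposition.
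\end{proof}

\begin{definition}[\textsc{Two Books}]
We are given a set $S$ of \emph{shared} red items with distinct keys, and two sequences $\sigma^+$ and $\sigma^-$. All keys are odd integers. The problem \textsc{Two Books} asks whether $S$ can be partitioned into $S^+$ and $S^-$ so that both $S^+$ followed by $\sigma^+$, and $S^-$ followed by $\sigma^-$, clear.
\end{definition}

\subsection{Encoding a formula}

Consider a formula in conjunctive normal form with linearly ordered variables, in which each clause has only positive or only negative literals. We call it \emph{nested} if, for each sign, the occurrences of literals of that sign are given in a list, sorted by variable, in which no two clauses interleave in the pattern $C\dots D\dots C\dots D$.

De Berg and Khosravi~\cite{dBK} proved that planar monotone rectilinear 3-SAT is NP-complete. There the variables lie on a line, the positive clauses are drawn above it and the negative ones below it, and each clause is joined to its at most three variables by vertical legs, without crossings. Reading the legs from left to right shows that such a formula is nested. We need a slightly stricter form, which is derived in the Appendix.

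\begin{lemma}
\label{lem:formula}
Satisfiability is NP-hard for nested formulas in which every variable occurs with both signs, and every clause consists either of two occurrences or of three occurrences that are consecutive in their list.
\end{lemma}

Take such a formula with variables $z_1,\dots,z_v$, and let $D$ be the largest number of occurrences of a literal. Put $\beta_j=8Dj$ and $G=8D(v+1)$. For each $j$, the set $S$ contains the two red items
\[
\mathrm{lo}_j=\beta_j-1\qquad\text{and}\qquad \mathrm{hi}_j=\beta_j+8D-5 .
\]

The sequence $\sigma^+$ is built from the positive clauses, and $\sigma^-$ is built in the same way from the negative ones, so let us fix a sign. The occurrences of $z_j$ with this sign receive, in list order, the numbers $\beta_j,\beta_j+8,\beta_j+16,\dots$, which we call \emph{cells}. The sequence begins with a red item $c-1$ for every cell $c\notin\{\beta_1,\dots,\beta_v\}$.

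After this comes one \emph{round} per clause. The clauses are taken in order of increasing distance between their extreme cells. A cell is \emph{live} until the round of its clause has ended. Consider the round of a clause with cells $c_1<\dots<c_s$. Since the formula is nested, no other live cell lies between $c_1$ and $c_s$. The round consists of the following items.
\begin{enumerate}
\item Red $G+3$, then blue $G+1$.
\item For each live cell $c$, in decreasing order: blue $c+1$, then blue $c-3$.
\item For each live cell $c<c_1$, in increasing order: red $c-1$, then red $c+3$.
\item The red items $c_1-1,\dots,c_s-1$ in this order, with a red item $c_s+3$ between every two consecutive ones. Then $s-1$ blue items, each with key $c_1-3$.
\item For each live cell $c>c_s$, in increasing order: red $c-1$, then red $c+3$.
\end{enumerate}
Red keys are $3$ modulo $4$, and blue keys are $1$ modulo $4$. The round has $s$ more blue items than red ones, so the whole sequence has $v$ more blue items than red ones.

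Each cell is meant to store one bit. Step~2 copies the bits from red items to blue ones, Steps~3 and~5 copy them back, and Step~4 tests the clause.

\begin{lemma}
\label{lem:complete}
If the formula is satisfiable, then the instance of \textsc{Two Books} has a solution.
\end{lemma}
\begin{proof}
Fix a satisfying assignment and a sign. Call a cell \emph{true} or \emph{false} according to its literal. Call the book \emph{regular} if its open items are exactly one red item for each live cell $c$, namely $c+3$ for a true cell and $c-1$ for a false cell. We check that a round keeps the book regular.

The two items of Step~1 match each other. In Step~2, at a true cell the blue item $c+1$ is matched and $c-3$ stays open. At a false cell, $c+1$ stays open and $c-3$ is matched. So afterwards there is one open blue item per live cell, and no open red item. Step~3 reverses this below $c_1$: at a true cell the red item $c-1$ is matched and $c+3$ stays open, and at a false cell it is the other way around.

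For Step~4, let $c_j$ be the first true cell of the clause. For $i<j$, the red item $c_i-1$ stays open, and the red item $c_s+3$ after it removes the blue item of $c_i$. The red item $c_j-1$ removes the blue item of $c_j$. For $i>j$, the blue item of $c_i$ is removed by the red item $c_s+3$ that precedes $c_i-1$, and $c_i-1$ stays open. The $s-1$ red items left open in this step are the largest open red items, so the final $s-1$ blue items remove them. Step~5 then works like Step~3. Thus a book that is regular before the first round is empty after the last.

Now give $\mathrm{hi}_j$ to the sign for which the literal of $z_j$ is true, and $\mathrm{lo}_j$ to the other sign. For a false literal, the initial red items are exactly those of a regular book. For a true literal they arise from those of a regular book by increasing keys: the item $c+3$ of its highest cell is raised to $\mathrm{hi}_j$, and each other item $c+3$ is raised to $(c+8)-1$. By Proposition~\ref{prp:monotone}, both sequences clear.
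\end{proof}

For the converse we cannot assume that the book is regular, so we argue by counting.

\begin{lemma}
\label{lem:sound}
If the instance of \textsc{Two Books} has a solution, then the formula is satisfiable.
\end{lemma}
\begin{proof}
There are $2(v-j)+1$ shared items above $\beta_j$. Set $z_j$ to true if $S^+$ contains more than $v-j$ of them, and to false otherwise. In either case, the sign whose literal is false receives at most $v-j$ of these items.

Fix a sign and follow its book. For an even integer $u$, let $X(u)$ be the number of open red items above $u$ minus the number of open blue items above $u$. Let $a(u)$ be the number of live cells greater than $u$, and put $\delta(u)=X(u)-a(u)$. An arrival above $u$ changes $X(u)$ by $+1$ if it is red and by $-1$ if it is blue. A match then changes $X(u)$ only if it is \emph{across} $u$, meaning that its red item is above $u$ and its blue item is below $u$. Such a match decreases $X(u)$ by one. At the end, $\delta(u)=0$ for all $u$. We make three observations.

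\smallskip
(a) \emph{No blue item is open when a round starts.} The arrivals above $G$ are balanced and the sequence clears, so no match is across $G$. By induction over the rounds, each red item $G+3$ therefore finds no open blue item, and is matched with the item $G+1$ that follows it.

\smallskip
(b) \emph{If a cell $c$, live or not, lies outside $[c_1,c_s]$, then the round of $c_1,\dots,c_s$ does not increase $\delta(c)$.} If $c>c_s$, the arrivals above $c$ are balanced and $a(c)$ is unchanged. If $c<c_1$, these arrivals contribute $-s$ to $X(c)$, and $a(c)$ decreases by $s$.

\smallskip
(c) \emph{If $s=2$ and $c$ is a cell with $c_1<c<c_2$, then the round does not increase $\delta(c)$.} The arrivals above $c$ are balanced and $a(c)$ decreases by one, so we need a match across $c$. Suppose there is none. Then the blue item $c_1-3$ of Step~4 finds no open red item above $c$. Hence the two items before it, red $c_2+3$ and red $c_2-1$, were both matched on arrival with blue items above $c$. By~(a), the only candidates are the items $c_2-3$ and $c_2+1$ of Step~2. So $c_2-1$ was matched with $c_2-3$, and $c_2+3$ was matched with $c_2+1$ while the smaller item $c_2-3$ was open. This violates the rule of the book.

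\smallskip
Suppose now that all literals of some clause $C$, with cells $c_1<\dots<c_s$, are false. Let $c$ be one of these cells, belonging to $z_j$. Before the first round, the open items above $c$ are at most $v-j$ shared ones, and one for each cell greater than $c$ other than $\beta_{j+1},\dots,\beta_v$. Hence $\delta(c)\le0$. By~(b), this still holds when the round of $C$ starts. Writing $a=a(c_s)$ for the value at that time, we have
\[
X(c_i)\le a+s-i\qquad(1\le i\le s).
\]
Step~2 brings $2(a+s-i)+1$ blue items above $c_i$, so after it
\begin{equation}
\label{eq:blue}
X(c_i)\le-(a+s-i+1)\qquad(1\le i\le s).
\end{equation}
Thus at least $a+s$ blue items are open. Let $b_1\le\dots\le b_{a+s}$ be the largest of them. By~\eqref{eq:blue}, $b_i>c_i$ for $i\le s$.

We claim that $b_i,\dots,b_{a+s}$ are still open after the red item $c_i-1$ of Step~4 has been processed. For $i=1$ this holds because $c_1-1$ and the red items of Step~3 are too small to match them. In passing from $i$ to $i+1$, the red item $c_s+3$ can remove only the smallest open blue item, and $c_{i+1}-1$ is too small to remove any of $b_{i+1},\dots,b_{a+s}$. This proves the claim. In particular, at least $a+1$ blue items above $c_s$ are open at the end of Step~4.

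It follows that $X(c_s)\le-(a+1)$ at the end of Step~4. This is clear if no red item above $c_s$ is open at that time. If one is open, then each of the last $s-1$ blue items was matched across $c_s$. These matches cancel the $s-1$ red arrivals above $c_s$, and the bound follows from~\eqref{eq:blue}.

Step~5 brings $2a$ red items, so the round ends with $\delta(c_s)\le-1$. A clause with three cells has no other cell between them, so every later round falls under (b) or (c) for $c=c_s$. Therefore $\delta(c_s)\le-1$ at the end, a contradiction.
\end{proof}

\subsection{Placing the points}

Let $x=(-1,0)$ be red and $y=(1,0)$ be blue. All other red points will lie above the horizontal axis, and all other blue points below it. For $p=(p_1,p_2)$ with $p_2\ne0$, define its \emph{weight}, \emph{left key} and \emph{right key} by
\[
\omega(p)=\frac1{|p_2|},\qquad \kappa_L(p)=-\frac{p_1+1}{p_2},\qquad \kappa_R(p)=\frac{p_1-1}{p_2}.
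\]
A segment from $r$ above the axis to $b$ below it crosses the axis at the abscissa $-1-\tau(r,b)$, where
\[
\tau(r,b)=\frac{\kappa_L(r)-\kappa_L(b)}{\omega(r)+\omega(b)} .
\]
So it passes to the left of $x$ exactly when $\kappa_L(r)>\kappa_L(b)$. By symmetry, it passes to the right of $y$ exactly when $\kappa_R(r)>\kappa_R(b)$.

Take the instance of \textsc{Two Books} constructed above, and shift all keys by one integer so that they lie in $[-K+1,-2]$, for an integer $K\ge10$ of polynomial size. Distinct keys differ by at least $2$. Put $\Lambda=10K$ and $\eta=1/(10K^2)$. Each item becomes a point of its color, as follows.
\begin{itemize}
\item A shared item with key $k$ becomes a \emph{shared point} at height $1/|k|$, with abscissa in $[0,\eta]$. Both of its keys are within $1/10$ of $k$.
\item The $t$-th item of $\sigma^+$ becomes a \emph{left point} of weight $\Lambda^{t+1}$, whose left key is within $1/10$ of the key of the item.
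\item The $t$-th item of $\sigma^-$ becomes a \emph{right point} of weight $\Lambda^{t+1}$, whose right key is within $1/10$ of the key of the item.
\end{itemize}
Each point may be chosen anywhere on a horizontal segment, and no three points have the same height. Let $P$ consist of these points, $x$ and $y$. It has equally many points of both colors. We place the points one at a time, choosing each among $|P|^2$ equally spaced candidates so as to avoid all lines through two earlier points. Then $P$ is in general position, and its coordinates are rational numbers with polynomially many bits.

The next lemma is where the lattice is used.

\begin{lemma}
\label{lem:book}
Let $S^+\subseteq S$, and let $U$ consist of the points of $S^+$ and all left points. Then $U$ has a matching all of whose edges pass to the left of $x$ if and only if $S^+$ followed by $\sigma^+$ clears. The same holds for right points, $y$ and $\sigma^-$.
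\end{lemma}
\begin{proof}
Both conditions require $U$ to have equally many points of both colors, so we assume this. For matchings $M$ and $N$ of $U$, the value of $w(N-M)$ at $x$ is the number of edges of $N$ passing to the left of $x$ minus the corresponding number for $M$. Hence the desired matching exists if and only if all edges of $M^+(U)$ have $\tau>0$.

The pair with the largest $\tau$ is the hull edge that crosses the axis on the left, and counterclockwise it runs from red to blue. By Proposition~\ref{prp:peel}, $M^+(U)$ is obtained by repeatedly removing the pair with the largest $\tau$. We show that this reproduces the matches of the book, for a suitable choice among items with equal keys.

Suppose that the pairs matched so far by the book have been removed. Let the next match occur at the arrival of a left point $p$, and let $p'$ be its partner. Put $\omega=\omega(p)$. Earlier points have weight at most $\omega/\Lambda$, and later points have weight at least $\Lambda\omega$. Let $\gamma$ be the left key of the red point of $\{p,p'\}$ minus that of the blue one, so $1.8\le\gamma\le K$. This pair has
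\[
\tau\ \ge\ \frac{\gamma}{\omega(1+1/\Lambda)}\ \ge\ \frac{\gamma-0.1}{\omega}.
\]
A remaining pair of two earlier points has $\tau<0$, because both items are open. A pair containing a later point has $\tau\le K/(\Lambda\omega)=0.1/\omega$. Finally, consider a pair of $p$ and an earlier point whose item has a different key than that of $p'$. This key is worse by at least $2$, so the pair has $\tau\le(\gamma-1.8)/\omega$. The largest $\tau$ is therefore attained by $p$ and a partner that the book may choose.

Once the book has made its last match, all remaining items are open, and all remaining pairs have $\tau<0$. So every edge of $M^+(U)$ has $\tau>0$ exactly when nothing remains. The statement for right points is the mirror image.
\end{proof}

\begin{theorem}
\label{thm:hard}
Given $n$ red and $n$ blue points in general position and one red-blue pair, it is NP-complete to decide whether the pair is feasible. This holds even if the two colors are separated by a line.
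\end{theorem}
\begin{proof}
Membership in NP is clear. In the set $P$ above, a slight rotation of the axis about the origin separates the colors. By Lemmas~\ref{lem:formula}, \ref{lem:complete} and~\ref{lem:sound}, it remains to show that $xy$ is feasible if and only if the instance of \textsc{Two Books} has a solution.

Suppose that a matching contains $xy$. Each of its other edges passes to the left of $x$ or to the right of $y$. Since $\kappa_L(p)+\kappa_R(p)=-2/p_2$, a red left point has $\kappa_R<-K$, and a blue left point has $\kappa_R>0$. Apart from $x$ and $y$, all red points thus have $\kappa_R<0$, and all blue points have $\kappa_R>-K$. So no edge at a left point passes to the right of $y$. Likewise, no edge at a right point passes to the left of $x$. Let $S^+$ and $S^-$ consist of the shared points whose edges pass on the left and on the right, respectively. By Lemma~\ref{lem:book}, this is a solution.

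Conversely, a solution and Lemma~\ref{lem:book} give a left matching and a right matching. Together they cover $P\setminus\{x,y\}$, and neither meets $xy$. Left and right points are within distance $1/10$ of $x$ and $y$, respectively. So the left matching lies in the half-plane $p_1\le\eta$, and the right matching lies in $p_1\ge0$. An edge that meets the strip $0\le p_1\le\eta$ ends at a shared point and has slope at most $2$ in absolute value. Inside the strip it stays within $2\eta$ of the height of that point. The heights of distinct shared points differ by at least $2/K^2>4\eta$. Hence the two matchings do not cross each other, and together with $xy$ they form a matching of $P$.
\end{proof}

\begin{corollary}
It is NP-hard to approximate \textsc{MinMin2}, that is, the length of a shortest feasible pair, within a factor of $2^n$.
\end{corollary}
\begin{proof}
In the set $P$ above, $xy$ is the only horizontal red-blue pair. Stretch the plane vertically until all other red-blue pairs are longer than $2^{n+1}$. This preserves matchings and adds polynomially many bits. The optimum is $2$ if $xy$ is feasible, and it exceeds $2^{n+1}$ otherwise.
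\end{proof}

The distances in our construction span an exponential range. We do not know whether feasibility remains hard for points on a grid of polynomial size.

\appendix

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:formula}]
Start with a nested formula whose clauses have at most three literals, on distinct variables. In each clause with one literal, replace its occurrence by two adjacent copies. We then treat the original clauses with three literals one at a time.

Consider a positive clause $C=(a\vee b\vee c)$ with $a<b<c$. Negative clauses are treated symmetrically. Insert new variables $b'<p<r<q$ immediately before $b$ in the order of variables. Replace $b$ by $b'$ in those positive occurrences of $b$ that precede its occurrence in $C$. Then replace $C$ by the clauses
\[
(a\vee p),\qquad(r\vee c),\qquad(q\vee b),\qquad(\neg p\vee\neg r\vee\neg q),\qquad(\neg b'\vee\neg q).
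\]
In the positive list, the occurrence of $b$ in $C$ becomes the block $p,r,q,b$. In the negative list we insert the block $\neg b',\neg p,\neg r,\neg q,\neg q$ at the place required by the order of variables. Its three middle entries form the new clause with three literals. Both lists remain sorted and free of interleaving. No later step inserts an occurrence between these three middle entries, because $p$, $r$ and $q$ belong to no original clause.

A satisfying assignment of the old formula extends to the new one by $b'=b$, $p=\neg a$, $r=\neg c$ and $q=\neg b$. Conversely, in a satisfying assignment of the new formula one of $p,r,q$ is false, so one of $a,c,b$ is true and $C$ holds. Also, $b'$ implies $\neg q$, which implies $b$. So the clauses in which $b$ was renamed hold in their old form as well.

Finally, as long as some variable occurs with only one sign, delete the clauses containing it, and discard variables that no longer occur. This preserves satisfiability and the other properties. If no clause is left, the formula is satisfiable, and we output a fixed satisfiable instance of the required form.
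\end{proof}

\end{document}
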